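\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\zp}{\mathbb Z_p}
\newcommand{\qp}{\mathbb Q_p}
\newcommand{\cp}{\mathbb C_p}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}

\title{Ostrowski's theorem for $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ostrowski proved that the Riemann zeta function satisfies no algebraic differential-difference equation. We prove the same for the Kubota--Leopoldt $p$-adic $L$-functions, and for the $p$-adic $L$-functions of elliptic curves and newforms at good ordinary primes. When the $L$-function has no pole, the derivatives of its translates are not even related by an entire function. The proof compares a $p$-adic and a complex estimate for a matrix of special values.
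\end{abstract}

\maketitle

\section{Introduction}

\subsection{Differential-difference equations}

Fix a prime $p$ and embeddings of $\overline{\Q}$ in $\C$ and in $\cp$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$, and put $u=1+q$. Cyclotomic $p$-adic $L$-functions are meromorphic on the disc
$$\DD=\{s\in\cp:\ |s|<qp^{-1/(p-1)}\},$$
which is a group under addition. In this paper $L_p(s)$ denotes one of the following functions:

$\bullet$ the Kubota--Leopoldt function $L_p(s,\chi)$ of an even Dirichlet character $\chi$, for instance the $p$-adic zeta function;

$\bullet$ the function $L_p(g,\chi,s)$ of \cite{MTT}, where $g$ is a cuspidal newform of weight at least $2$ and level prime to $p$ which is ordinary at $p$, and $\chi$ is a Dirichlet character of $p$-power conductor. This includes the $p$-adic $L$-function of an elliptic curve over $\Q$ with good ordinary reduction at $p$.

Let $\KK$ be the field of meromorphic functions on $\DD$ which satisfy an algebraic differential equation over $\cp$. It contains $\cp(s,u^s)$.

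\begin{thm}\label{main}
The functions $L_p^{(j)}(s+a)$, for $j\geq 0$ and $a\in\DD$, are algebraically independent over $\KK$. In particular, $L_p$ satisfies no algebraic differential-difference equation with coefficients in $\cp(s)$.
\end{thm}

Transcendental relations can be excluded as well.

\begin{thm}\label{entire}
Assume that $L_p$ has no pole in $\DD$. Let $(j_1,a_1),\dots,(j_h,a_h)$ be distinct elements of $\Z_{\geq0}\times\DD$, and let $P$ be a nonzero power series converging on all of $\cp^h$. Then
$$P\bigl(L_p^{(j_1)}(s+a_1),\dots,L_p^{(j_h)}(s+a_h)\bigr)$$
is not identically zero, provided that $L_p$ is not the function $L_p(s,\chi)$ of a character $\chi$ of the second kind\footnote{That is, an even character of $p$-power order and $p$-power conductor. The Iwasawa series then has a pole, which lies outside $\DD$ if $\chi\neq1$. In this case the conclusion holds for $(1-\chi(u)^{-1}u^{s-1})L_p(s,\chi)$.}.
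\end{thm}

The complex counterparts of these results are classical. In his 1900 address \cite{Hilbert}, Hilbert observed that $\zeta(s)$ satisfies no algebraic differential equation, and asked about partial differential equations for $\sum x^nn^{-s}$. Ostrowski \cite{Ostrowski} answered this question, and showed that $\zeta(s)$ satisfies no algebraic differential-difference equation with real shifts. Voronin \cite{Voronin} excluded continuous relations between $\zeta$ and its derivatives. These arguments use the gamma factor, the Dirichlet series as ${\rm Re}(s)\to\infty$, or the distribution of values on vertical lines. None of these is available on $\DD$.

On the $p$-adic side, the closest results in the literature known to us concern the reduction modulo $p$ of the Iwasawa power series of $L_p(s,\chi)$. Using Sinnott's method \cite{Sinnott}, Angl\`es \cite{Angles} showed that it is not pseudo-rational, and Angl\`es and Ranieri \cite{AR} proved linear independence statements. Sun \cite{Sun} deduced its transcendence from a form of Borel's normality conjecture. These results do not bear on nonlinear equations involving derivatives or translates.

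\begin{remark}
(i) Reflections cannot be added to the translations, since the $p$-adic $L$-function of an elliptic curve has a functional equation.

(ii) Theorem~\ref{entire} needs some global hypothesis on $P$: near a point where $L_p'$ does not vanish, $L_p'$ is an analytic function of $L_p$.

(iii) We treat one $L$-function at a time, and we use its boundedness. We prove nothing about supersingular primes, or about differential relations between different $L$-functions.
\end{remark}

\subsection{Functions of arithmetic type}

Both theorems follow from a statement about bounded functions on the open disc $|z-1|<1$. We give these functions the supremum norm $\|\cdot\|$, and we let $\BB$ be the closure of $\cp\otimes_{\zp}\zp[[z-1]]$. The derivation $D=z\frac{d}{dz}$ has norm at most $1$ on $\BB$. Hence $\theta(D)$ acts on $\BB$ for every $\theta\in\cp[[X]]$ with radius of convergence $>1$. Small translations are operators of this kind, since $e^{cD}f(z)=f(e^cz)$ if $|c|<p^{-1/(p-1)}$.

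\begin{defi}\label{defeq}
A function $f\in\BB$ \emph{satisfies an equation} if
$$P(\theta_1(D)f,\dots,\theta_h(D)f)=0$$
for some nonzero power series $P$ converging on $\cp^h$ and some linearly independent $\theta_1,\dots,\theta_h\in\cp[[X]]$ with radius of convergence $>1$.
\end{defi}

Let $\omega$ be the Teichm\"uller character, and write $x\in\zp^\times$ as $\omega(x)u^{\ell(x)}$ with $\ell(x)\in\zp$. For $\zeta\in\mu_{p^\infty}$, let $\psi_\zeta$ be the character $x\mapsto\zeta^{\ell(x)}$. Let $\Omega_m$ be the set of roots of unity of order exactly $p^m$. If $m\geq1$ and $\zeta\in\Omega_m$, then $\psi_\zeta$ has conductor $qp^m$. We write $\sigma_0(k)$ for the number of divisors of $k$. In the next definition and in \S\S\ref{complex}--\ref{proofs}, sums over $k$ run over positive integers prime to $p$.

\begin{defi}\label{defarith}
A function $f\in\BB$ is \emph{of arithmetic type} if there are a constant $C$, a number field $F$, a character $\eta$ of $\zp^\times$ of finite order, elements $\beta_1,\beta_2\in\zp$, and pairwise coprime integers $k_1,k_2,\dots$ prime to $p$ with $2\leq k_i\leq(2i)^C$, such that the following conditions hold for all large $m$. We put $Q=qp^m$ and
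$$\tau(\zeta)=\sum_{x\in(\Z/Q)^\times}\eta\psi_\zeta(x)e^{2\pi ix/Q}\qquad(\zeta\in\Omega_m).$$

(H) There is a positive integer $d_m$ such that, for all $\zeta\in\Omega_m$, the number $d_mf(\zeta)$ is an algebraic integer of $F(\zeta)$ whose complex conjugates all have modulus at most $C^m$.

(A) For each real $Y\in[1,Q]$ there are complex numbers $\gamma\neq0$, $a(k)$ and $a'(k)$ such that
$$\gamma^{-1}f(\zeta)=\zeta^{\beta_1}\tau(\zeta)\sum_ka(k)\zeta^{-\ell(k)}+\zeta^{\beta_2}\overline{\tau(\zeta)}\sum_ka'(k)\zeta^{\ell(k)}\qquad(\zeta\in\Omega_m),$$
$$|a(k)|\leq C\frac{\sigma_0(k)}{\sqrt k}e^{-k/(CQY)},\qquad |a'(k)|\leq C\frac{\sigma_0(k)}{\sqrt k}e^{-kY/(CQ)},$$
and $|a(k_i)|\geq(2i)^{-C}$ whenever $k_i\leq\sqrt Q$.
\end{defi}

Condition (H) bounds the heights of the special values, and (A) is an approximate functional equation. We verify them for $p$-adic $L$-functions in \S\ref{dirichlet} and \S\ref{modular}.

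\begin{thm}\label{criterion}
A function of arithmetic type satisfies no equation.
\end{thm}

The proof studies the functions $f(\xi z)$, for $\xi\in\mu_{p^n}$, from two sides.

\subsection{The $p$-adic side}

The derivatives of a solution of an algebraic differential equation generate a field of finite transcendence degree. A differential-difference equation gives no such bound, and this is the main difficulty. We replace elimination by Newton's method, applied to the infinite system obtained by differentiating the equation.

\begin{prop}\label{upper}
Let $f\in\BB$ satisfy an equation, with $\|f\|\leq1$. There are $x_0,\dots,x_t,b\in\BB$, with $b\neq0$, and a constant $c$ with the following property. For all integers $M\geq2$, $n\geq0$ and all $\xi\in\mu_{p^n}$, there is a polynomial $H$ in $x_0,\dots,x_t,b^{-1}$, with coefficients in $\cp$ and of degree at most $\exp(c\log^2(Mp^n))$, such that\footnote{The norm is multiplicative, so it extends to the field of fractions of $\BB$.}
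$$\|f(\xi z)-H\|\leq p^{-M}.$$
\end{prop}

\subsection{The complex side}

For $\alpha\in\Z/p^n$, put
$$f_\alpha(z)=\sum_{\xi\in\mu_{p^n}}\xi^{-\alpha}f(\xi z).$$
This average isolates one term of the series in (A). The recovery of Dirichlet coefficients by averaging over twists of $p$-power conductor is familiar from the work of Rohrlich \cite{Rohrlich} and of Luo and Ramakrishnan \cite{LR}. Here we need to isolate many terms at the same time.

\begin{prop}\label{lower}
Let $f$ be of arithmetic type. There is a constant $B$ such that the following holds for all large integers $R$, with $m=R^2$. There are $n<m$ with $p^n\leq R^B$, and $\alpha_1,\dots,\alpha_{2R}\in\Z/p^n$, such that the matrix
\begin{equation}\label{matrix}
\Bigl(\prod_{i\in I}f_{\alpha_i}(\zeta)\Bigr)_{I,\zeta}
\end{equation}
has rank at least $2^{R-1}$. Its rows are indexed by the subsets $I\subset\{1,\dots,2R\}$ with $R$ elements, and its columns by $\zeta\in\Omega_m$.
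\end{prop}

If $f$ also satisfied an equation, proposition~\ref{upper} would put the matrix \eqref{matrix} $p$-adically very close to a matrix of rank $\exp(O(\log^2R))$. Condition (H) would then force its large minors to vanish. This last step is the determinant method of Bombieri and Pila \cite{BP} and Laurent \cite{Laurent}, used at a $p$-adic place as in \cite{HB}.

\section{Approximation of solutions}

In this section we prove proposition~\ref{upper}. We first rescale $D$ so that the derivatives of $f$ tend to $0$. After this, the Jacobian matrix of the differentiated equations is a scalar times a matrix which is unipotent modulo the maximal ideal. Newton's method then recovers all derivatives of $f$ from finitely many of them, in a logarithmic number of steps.

\subsection{Bounded functions}

The norm of an element of $\BB$ is the supremum of the absolute values of its coefficients as a power series in $z-1$. The operators $\binom Dk=\frac{z^k}{k!}\frac{d^k}{dz^k}$ preserve $\BB$ and have norm at most $1$. Taylor's formula reads
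\begin{equation}\label{taylor}
f(\xi z)=\sum_{k\geq0}(\xi-1)^k\binom Dkf(z)\qquad(|\xi-1|<1).
\end{equation}

\begin{lem}\label{boundary}
If $b\in\BB$ is nonzero, there is an integer $\lambda\geq0$ such that $|b(\zeta)|=\|b\|\,p^{-\lambda/\varphi(p^m)}$ for all large $m$ and all $\zeta\in\Omega_m$.
\end{lem}

\begin{proof}
Choose $b'\in\cp\otimes\zp[[z-1]]$ with $\|b-b'\|<\|b\|$. The coefficients of $b'$ lie in a finite dimensional $\qp$-subspace of $\cp$, on which the nonzero absolute values form a discrete subset of $\mathbb R_{>0}$. Hence some coefficient of $b'$, and so of $b$, has absolute value $\|b\|$. If $\lambda$ is the first such index, then $|b(z)|=\|b\|\,|z-1|^\lambda$ when $|z-1|$ is close to $1$.
\end{proof}

\subsection{The linearized equation}\label{linearized}

Let $f$ be as in proposition~\ref{upper}, and let $P$ and $\theta_i$ be as in definition~\ref{defeq}. Write $\boldsymbol\theta f$ for the tuple $(\theta_i(D)f)_i$. Some iterated partial derivative of $P$ does not vanish at $\boldsymbol\theta f$, because the Taylor expansion of $P$ at the point $(\boldsymbol\theta f)(1)$ is nonzero. Replacing $P$ by a suitable derivative, we may assume that $P(\boldsymbol\theta f)=0$ and that the first partial derivatives $P_i(\boldsymbol\theta f)$ are not all zero.

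Let $\OO$ be the ring of integers of $\cp$. Choose $\pi\in\OO$ with $\varepsilon=|\pi|<1$ so close to $1$ that the coefficients of
$$\theta_i(X/\pi)=\sum_{j\geq0}\theta_{ij}X^j$$
tend to $0$. After multiplying the $\theta_i$ by constants and rescaling $P$ and its variables, we may assume that $\theta_{ij}\in\OO$, and that the coefficients of $P$ in degree $l$ have absolute value at most $\varepsilon^l$. Put
$$\partial=\pi D,\qquad x_j=\partial^jf,\qquad x=(x_0,x_1,\dots).$$
Then $\|\partial\|\leq\varepsilon$ and $\|x_j\|\leq\varepsilon^j$.

In the $p$-adic completion of $\OO[X_0,X_1,\dots]$, consider
$$E_0=P\Bigl(\sum_j\theta_{1j}X_j,\dots,\sum_j\theta_{hj}X_j\Bigr),\qquad E_k=\delta^kE_0,$$
where $\delta$ is the continuous $\OO$-linear derivation with $\delta X_j=X_{j+1}$. We have $E_k(x)=\partial^k(E_0(x))=0$. Since $\delta$ preserves degrees, the coefficients of $E_k$ in degree $l$ have absolute value at most $\varepsilon^l$.

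Put
$$b_j=\frac{\partial E_0}{\partial X_j}(x)=\sum_i\theta_{ij}P_i(\boldsymbol\theta f),$$
and $b_j=0$ for $j<0$. The $b_j$ tend to $0$. They are not all zero, since the $\theta_i$ are linearly independent. Let $r$ be the largest index at which $\|b_j\|$ is maximal, and put $b=b_r$. Note that $\|b\|\leq1$. Choose $\rho\in[\varepsilon,1)$ such that $\|b_j\|\leq\rho\|b\|$ for all $j>r$.

\begin{lem}\label{jacobian}
For all $i,k\geq0$ we have $\bigl\|\frac{\partial E_k}{\partial X_i}(x)-b_{i-k}\bigr\|\leq\rho\|b\|$.
\end{lem}

\begin{proof}
The commutator of $\partial/\partial X_i$ with $\delta$ is $\partial/\partial X_{i-1}$, or $0$ if $i=0$. Hence
$$\frac{\partial E_k}{\partial X_i}(x)=\sum_{l=0}^k\binom kl\partial^lb_{i-k+l}.$$
The terms with $l\geq1$ have norm at most $\varepsilon\|b\|$.
\end{proof}

\subsection{Newton's method}

Fix $t\geq r$ with $\varepsilon^t\leq\rho\|b\|$. In this subsection, a polynomial means a polynomial in $x_0,\dots,x_t,b^{-1}$ with coefficients in $\cp$. Vectors and matrices are given the maximum norm.

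\begin{prop}\label{newton}
For all large $K$ there are polynomials $y_0,\dots,y_K$ of degree $\exp(O(\log^2K))$ such that $\|x_i-y_i\|\leq\rho^K/\|b\|$ for $0\leq i\leq K$.
\end{prop}

\begin{proof}
Assume that $K\geq t$ and $\rho^K\leq\rho\|b\|^2$. For $0\leq k\leq K-r$, let $G_k\in\OO[X_0,\dots,X_K]$ be obtained from $E_k$ by setting $X_i=0$ for $i>K$ and discarding the terms of degree $>K$. Put $G=(G_k)_k$ and $\bar x=(x_0,\dots,x_K)$. This truncation changes the values of $E_k$ and of its partial derivatives with respect to $X_0,\dots,X_K$ by at most $\varepsilon^K$. In particular $\|G(\bar x)\|\leq\rho^K$.

Let $y=(y_0,\dots,y_K)$ be a vector of polynomials such that
\begin{equation}\label{close}
y_i=x_i\ \text{ for }i<r,\qquad\|\bar x-y\|\leq\rho\|b\|.
\end{equation}
Consider the square matrix
$$J=\Bigl(\frac{\partial G_k}{\partial X_{r+i}}(y)\Bigr)_{0\leq k,i\leq K-r},$$
and write $J=b(1-N)$. By lemma~\ref{jacobian} and \eqref{close}, the $(k,i)$ entry of $J$ differs from $b_{r+i-k}$ by at most $\rho\|b\|$. Thus $\|N\|\leq1$, and the entries of $N$ on and above the diagonal have norm at most $\rho$. It follows that $\|N^{K+1}\|\leq\rho$. The matrix
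$$U=b^{-1}\sum_{0\leq l<(K+1)^2}N^l$$
therefore satisfies $\|U\|\leq\|b\|^{-1}$ and $\|1-UJ\|\leq\rho^K$.

Define $y'$ by $y'_i=x_i$ for $i<r$ and
$$(y'_r,\dots,y'_K)=(y_r,\dots,y_K)-U\,G(y).$$
Let $e=(x_i-y_i)_{r\leq i\leq K}$. Since $G$ has integral coefficients, Taylor's formula gives $G(y)=-Je+e'$ with $\|e'\|\leq\max(\|e\|^2,\rho^K)$. The new error vector is $(1-UJ)e+Ue'$, so that
\begin{equation}\label{quadratic}
\|\bar x-y'\|\leq\|b\|^{-1}\max\bigl(\|\bar x-y\|^2,\rho^K\bigr).
\end{equation}
In particular $y'$ again satisfies \eqref{close}. Moreover, if the $y_i$ have degree at most $\Delta$, with $\Delta\geq1$, then the $y'_i$ have degree $O(K^3\Delta)$.

The vector $(x_0,\dots,x_t,0,\dots,0)$ satisfies \eqref{close} by the choice of $t$. Starting from it, \eqref{quadratic} shows that the error after $l$ steps is at most $\max(\|b\|\rho^{2^l},\rho^K/\|b\|)$. We stop after $\lceil\log_2K\rceil$ steps.
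\end{proof}

\subsection{Proof of proposition~\ref{upper}}

Put $K_0=Mp^n$. Since $|\xi-1|\leq p^{-1/p^n}$, the terms of \eqref{taylor} with $k>K_0$ have norm at most $p^{-M}$. The sum of the other terms is a linear combination of $x_0,\dots,x_{K_0}$. Its coefficients have absolute value at most $(p/\varepsilon)^{K_0}$, because $|k!|\geq p^{-k}$ and $D^jf=\pi^{-j}x_j$.

Choose $K\geq K_0$ with $K=O(K_0)$, large enough for proposition~\ref{newton} to apply and for the inequality
$$(p/\varepsilon)^{K_0}\rho^K/\|b\|\leq p^{-M}$$
to hold. Replacing each $x_j$ by $y_j$ in the linear combination gives the required polynomial $H$. \qed

\section{Independence of twisted special values}\label{complex}

In this section we prove proposition~\ref{lower}; all absolute values are complex. We show that, for a suitable $\alpha_i$ and for most $\zeta$ in a large subset of $\Omega_m$, the value $f_{\alpha_i}(\zeta)$ is close to $\zeta^{-\ell(k_i)}$ after normalization. The products of these characters are orthonormal, and this gives the bound on the rank.

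Let $w=\varphi(q)$ be the order of $\omega$. We use repeatedly the following remark. The integers $k$ prime to $p$ with a given value of $\ell(k)$ modulo $p^j$ form $w$ residue classes modulo $qp^j$, and their $w$-th powers are all congruent modulo $p^j$.

\subsection{Gauss sums}

The next lemma is the usual stationary phase evaluation of Gauss sums to prime power moduli.

\begin{lem}\label{gauss}
Put $Q=qp^m$ and $Q_0=qp^n$. Assume that $Q_0^2$ divides $Q$ and that $\eta$ is trivial on $1+p^{m-n}\zp$, and put $p^{m'}=p^{m-n}/q$. There is a map $\beta:\Omega_m\to\Z/p^n$ such that:

{\rm (i)} $\tau(\xi\zeta)=\xi^{\beta(\zeta)}\tau(\zeta)$ for $\xi\in\mu_{p^n}$ and $\zeta\in\Omega_m$;

{\rm (ii)} $\beta$ is constant on the cosets of $\mu_{p^{m'}}$;

{\rm (iii)} $\beta$ takes every value equally often.

\noindent Moreover $|\tau(\zeta)|=\sqrt Q$.
\end{lem}

\begin{proof}
The character $\eta\psi_\zeta$ is primitive modulo $Q$, which gives the last assertion. The map $y\mapsto\psi_\zeta(1+yQ/Q_0)$ is an additive character of $\Z/Q_0$ of order $Q_0$. Write it as $e^{-2\pi ic(\zeta)y/Q_0}$, with $c(\zeta)\in(\Z/Q_0)^\times$, and put $\beta(\zeta)=\ell(c(\zeta))$.

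In the sum defining $\tau(\xi\zeta)$, replace $x$ by $x(1+yQ/Q_0)$ and average over $y$. The character $\eta\psi_\xi$ is unaffected, so only the terms with $x\equiv c(\zeta)$ modulo $Q_0$ survive. For these $\psi_\xi(x)=\xi^{\beta(\zeta)}$, and (i) follows.

If $\xi\in\mu_{p^{m'}}$, then $\psi_\xi$ is trivial on $1+(Q/Q_0)\zp$, which gives (ii). Finally $c(\zeta^a)=a\,c(\zeta)$ for $a$ prime to $p$, and $\ell:(\Z/Q_0)^\times\to\Z/p^n$ is a surjective homomorphism. This gives (iii).
\end{proof}

\subsection{Mean squares}

\begin{lem}\label{sieve}
Let $Z$ be a coset of $\mu_{p^j}$ in $\mu_{p^\infty}$, let $X>0$, and let $\Sigma$ be a set of positive integers prime to $p$. If $|c_k|\leq\sigma_0(k)k^{-1/2}e^{-k/X}$, then
$$\frac1{|Z|}\sum_{\zeta\in Z}\Bigl|\sum_{k\in\Sigma}c_k\zeta^{\pm\ell(k)}\Bigr|^2\leq w\Bigl(1+\frac X{p^j}\Bigr)\sum_{k\in\Sigma}\frac{\sigma_0(k)^2}ke^{-k/X}.$$
\end{lem}

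\begin{proof}
By Parseval's identity, the left hand side is at most
$$\sum_{v\in\Z/p^j}\Bigl(\sum_{k\in\Sigma,\ \ell(k)\equiv v}|c_k|\Bigr)^2.$$
Apply the Cauchy--Schwarz inequality to each inner sum, and note that the sum of $e^{-k/X}$ over all $k$ with $\ell(k)\equiv v$ is at most $w(1+X/p^j)$.
\end{proof}

We also need the standard bounds, valid for $X\geq3$,
\begin{equation}\label{divisor}
\sum_k\frac{\sigma_0(k)^2}ke^{-k/X}\ll(\log X)^4,\qquad\sum_k\frac{\sigma_0(k)^4}ke^{-k/X}\ll(\log X)^{16}.
\end{equation}
They follow from $e^{-k/X}\ll k^{-1/\log X}$, by comparison with the fourth and sixteenth powers of the Riemann zeta function.

\subsection{Proof of proposition~\ref{lower}}

Implied constants depend only on $f$. Put $B_0=4w(2C+22)$, where $C$ is the constant of definition~\ref{defarith}, and put $B=B_0+1$. Let $n$ be the least integer with $p^n\geq R^{B_0}$, and apply (A) with $m=R^2$ and $Y=p^{n/(4w)}$.

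For large $R$ we have $p^n\leq R^B$, and lemma~\ref{gauss} applies. Since $k_i\leq(4R)^C$ for $i\leq2R$ and $m'=R^2-O(\log R)$, we also have
\begin{equation}\label{sizes}
k_i\leq\sqrt Q,\qquad k_i^w<p^n\quad(i\leq2R),\qquad(k_1\cdots k_{2R})^w<p^{m'}.
\end{equation}

\subsubsection{Isolating one term}

For $\zeta\in\Omega_m$ and $i\leq2R$, put
$$\alpha_i(\zeta)=\beta_1+\beta(\zeta)-\ell(k_i)\in\Z/p^n.$$
Insert (A) in the definition of $f_\alpha$, and sum over $\xi$ using lemma~\ref{gauss}~(i). We find
\begin{equation}\label{isolate}
\frac{f_{\alpha_i(\zeta)}(\zeta)}{p^n\gamma\,\zeta^{\beta_1}\tau(\zeta)\,a(k_i)}=\zeta^{-\ell(k_i)}+e_i(\zeta),\qquad|e_i(\zeta)|\leq\frac{|S_i(\zeta)|+|S'_i(\zeta)|}{|a(k_i)|}.
\end{equation}
Here, with congruences taken modulo $p^n$,
$$S_i(\zeta)=\sum_{\substack{\ell(k)\equiv\ell(k_i)\\ k\neq k_i}}a(k)\zeta^{-\ell(k)},\qquad S'_i(\zeta)=\sum_{\ell(k)\equiv2\beta(\zeta)+\beta_1-\beta_2-\ell(k_i)}a'(k)\zeta^{\ell(k)}.$$

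\begin{lem}\label{errors}
The means of $|S_i|^2$ and $|S'_i|^2$ over $\Omega_m$ are $O(m^9/Y)$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the range of summation of $S_i$, and put $X=CQY$. If $k\in\Sigma$, then $k^w\equiv k_i^w$ modulo $p^n$ and $k\neq k_i$. So $k\geq p^{n/w}$ by \eqref{sizes}. As $\Sigma$ lies in $w$ residue classes modulo $qp^n$ and $\log X\ll m$, we get
$$\sum_{k\in\Sigma}k^{-1}e^{-k/X}\ll p^{-n/w}+mp^{-n}\ll mY^{-4}.$$
By the Cauchy--Schwarz inequality and \eqref{divisor}, this gives
$$\sum_{k\in\Sigma}\sigma_0(k)^2k^{-1}e^{-k/X}\ll m^9Y^{-2}.$$
Apply lemma~\ref{sieve} with $Z=\mu_{p^m}$. Since $1+X/p^m\ll Y$ and $|\Omega_m|\geq p^m/2$, we obtain the bound for $S_i$.

Now put $X=CQ/Y$. On each coset $Z\subset\Omega_m$ of $\mu_{p^{m'}}$, the range of summation of $S'_i$ is a fixed set $\Sigma_Z$, by lemma~\ref{gauss}~(ii). We have $1+X/p^{m'}\ll p^n/Y$. So, by lemma~\ref{sieve}, the mean of $|S'_i|^2$ over $Z$ is
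$$\ll\frac{p^n}Y\sum_{k\in\Sigma_Z}\frac{\sigma_0(k)^2}ke^{-k/X}.$$
By lemma~\ref{gauss}~(iii), a given $k$ belongs to $\Sigma_Z$ for a proportion at most $2/p^n$ of the cosets. Averaging over $Z$ and using \eqref{divisor} gives the bound $O(m^4/Y)$.
\end{proof}

\subsubsection{The rank}

Since $|a(k_i)|\geq(4R)^{-C}$ and $Y\geq R^{2C+22}$, lemma~\ref{errors} shows that the mean of $\sum_{i\leq2R}|e_i|^2$ over $\Omega_m$ is
$$\ll R^{1+2C}m^9/Y\leq R^{-3}.$$
Choose a coset $Z\subset\Omega_m$ of $\mu_{p^{m'}}$ on which the mean is also $O(R^{-3})$. The $\alpha_i(\zeta)$ are constant on $Z$, and we let $\alpha_i$ be their values. Call $\zeta\in Z$ \emph{good} if $|e_i(\zeta)|\leq1/(10R)$ for all $i$. By Markov's inequality, the proportion of elements of $Z$ which are not good is $O(1/R)$.

We work in $L^2(Z)$, with the uniform probability measure. For $I\subset\{1,\dots,2R\}$ with $R$ elements, put $k_I=\prod_{i\in I}k_i$ and $v_I(\zeta)=\zeta^{-\ell(k_I)}$. The integers $k_I$ are distinct, so the $\ell(k_I)$ are distinct modulo $p^{m'}$ by \eqref{sizes}. Hence the $v_I$ are orthonormal.

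Let $v'_I(\zeta)$ be the product over $i\in I$ of the left hand sides of \eqref{isolate} if $\zeta$ is good, and $0$ otherwise. At good points we have $|v_I-v'_I|\leq e^{1/10}-1<1/8$. Hence $\|v_I-v'_I\|_2^2\leq1/2$ for large $R$.

Let $V$ be the span of the $v'_I$. The orthogonal projection of each $v_I$ on $V$ has squared norm at least $1/2$. These squared norms add up to at most $\dim V$, so
$$\dim V\geq\frac12\binom{2R}R\geq2^{R-1}.$$
Finally, all the sets $I$ have the same size. The matrix $(v'_I(\zeta))$, for $\zeta$ good, is therefore obtained from a submatrix of \eqref{matrix} by multiplying rows and columns by nonzero scalars. This proves the proposition. \qed

\section{Proofs of the theorems}\label{proofs}

\subsection{Proof of theorem~\ref{criterion}}

The following form of Liouville's inequality is uniform in $m$, because $p$ is totally ramified in $\Q(\mu_{p^m})$.

\begin{lem}\label{liouville}
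Let $y$ be a nonzero algebraic integer of $F(\mu_{p^m})$ whose complex conjugates have modulus at most $A$. Then $|y|_p\geq A^{-[F:\Q]}$.
\end{lem}

\begin{proof}
Note that $A\geq1$. The norm $\nu$ of $y$ down to $\Q$ is a nonzero integer of modulus at most $A^{[F:\Q]\varphi(p^m)}$. The local degree at our $p$-adic place is at least $\varphi(p^m)$, so $|\nu|_p\leq|y|_p^{\varphi(p^m)}$. We conclude from $|\nu|\,|\nu|_p\geq1$.
\end{proof}

Suppose that $f$ is of arithmetic type and satisfies an equation. Multiplying $f$ by a power of $p$, we may assume that $\|f\|\leq1$. Let $R$ be large, let $m=R^2$, $n$ and $\alpha_i$ be as in proposition~\ref{lower}, and put $M=R^4$.

Since $Mp^n\leq R^{B+4}$, proposition~\ref{upper} provides polynomials $H_i$ in $x_0,\dots,x_t,b^{-1}$ such that $\|f_{\alpha_i}-H_i\|\leq p^{-M}$. Their degrees are bounded by an integer $\Delta=\exp(O(\log^2R))$. Now $b^\Delta(f_{\alpha_i}-H_i)$ belongs to $\BB$, so lemma~\ref{boundary} gives, for large $R$,
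\begin{equation}\label{pointwise}
|f_{\alpha_i}(\zeta)-H_i(\zeta)|_p\leq p^{-M+\lambda\Delta/\varphi(p^m)}\leq p^{1-M}\qquad(\zeta\in\Omega_m).
\end{equation}

The products $\prod_{i\in I}H_i$ are polynomials of degree at most $R\Delta$ in $t+2$ fixed functions. The matrix $(\prod_{i\in I}H_i(\zeta))_{I,\zeta}$ thus has rank at most
$$S=(R\Delta+1)^{t+2}=\exp(O(\log^2R)).$$
By \eqref{pointwise}, it has entries in $\OO$ and is congruent to \eqref{matrix} modulo $p^{M-1}$.

For large $R$ we have $2S\leq2^{R-1}$. The entries of \eqref{matrix} are algebraic, so proposition~\ref{lower} gives a nonzero minor $y\in F(\mu_{p^m})$ of size $2S$. Write each of its rows as a row of the matrix of small rank plus a row divisible by $p^{M-1}$, and expand the determinant. A nonzero term uses at most $S$ rows of the first kind. Hence
$$|y|_p\leq p^{-(R^4-1)S}.$$

On the other hand, (H) shows that $d_m^{2RS}y$ is an algebraic integer whose conjugates have modulus at most
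$$(2S)!\,(p^nC^m)^{2RS}=\exp(O(R^3S)).$$
Lemma~\ref{liouville} gives $|y|_p\geq|d_m^{2RS}y|_p\geq\exp(-O(R^3S))$. The two bounds are incompatible for large $R$. \qed

\subsection{Dirichlet characters}\label{dirichlet}

Let $\chi$ be an even Dirichlet character. If $\chi$ is of the second kind, put $\zeta_0=\chi(u)^{-1}$; otherwise put $\zeta_0=0$. By Iwasawa's theorem \cite[th.~7.10]{Washington}, there is a meromorphic function $\Phi$ on $|z-1|<1$ such that
$$\Phi(\zeta u^{1-s})=L_p(s,\chi\psi_\zeta)\qquad(s\in\DD,\ \zeta\in\mu_{p^\infty}),$$
and $(1-\zeta_0z^{-1})\Phi(z)$ is a power series in $z-1$ with bounded coefficients in a finite extension of $\qp$. Put
$$f(z)=(1-\zeta_0u^{-2}z^{-1})\,\Phi(u^2z).$$
Then $f\in\BB$ and
\begin{equation}\label{fKL}
f(u^{-1-s})=(1-\zeta_0u^{s-1})L_p(s,\chi).
\end{equation}

\begin{prop}\label{KLarith}
This function $f$ is of arithmetic type.
\end{prop}

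\begin{proof}
Write $\chi\omega^{-2}=\chi_0\eta$, where $\chi_0$ has conductor $d$ prime to $p$ and $\eta$ has $p$-power conductor. For large $m$ and $\zeta\in\Omega_m$, the even character $\chi'=\chi_0\eta\psi_\zeta$ has conductor $dQ$. The interpolation formula at $s=-1$ gives
$$f(\zeta)=(1-\zeta_0u^{-2}\zeta^{-1})L(-1,\chi').$$
With $B_2(X)=X^2-X+\frac16$, we have the classical formulas
$$L(-1,\chi')=-\frac{dQ}2\sum_{x=1}^{dQ}\chi'(x)B_2\Bigl(\frac x{dQ}\Bigr)=-\frac{dQ\,\mathfrak g(\chi')}{2\pi^2}L(2,\overline{\chi'}),$$
where $\mathfrak g$ denotes the Gauss sum. The first gives (H), with $d_m=12u^2dQ$.

For (A), note that $\mathfrak g(\chi')=\chi_0(Q)\eta(d)\mathfrak g(\chi_0)\,\zeta^{\ell(d)}\tau(\zeta)$ and that $\zeta^{-1}=\zeta^{-\ell(u)}$. The second formula therefore gives
$$f(\zeta)=\gamma\,\zeta^{\ell(d)}\tau(\zeta)\sum_kc(k)\zeta^{-\ell(k)},$$
with $\gamma\neq0$ independent of $\zeta\in\Omega_m$. Here $|c(k)|\leq2k^{-2}$ for all $k$, and $|c(k)|=k^{-2}$ if $k$ is prime to $du$.

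Since $\zeta^{\ell(k)}$ only depends on $k$ modulo $Q$, we may take $a(k)=\sum_{l\geq0}c(k+lQ)$ for $k<Q$, with $a(k)=0$ for $k>Q$ and $a'=0$. Then $a(k)=c(k)+O(Q^{-2})$ for $k<Q$. All the inequalities in (A) follow, with $k_i$ the $i$-th prime not dividing $pdu$.
\end{proof}

\subsection{Modular forms}\label{modular}

Let $g=\sum_{l\geq1}a_le^{2\pi ilz}$ be a newform of weight $\kappa+2$ and level $N$ prime to $p$. Assume that $g$ is ordinary at $p$, and let $\alpha$ be the unit root of its Hecke polynomial at $p$. For $A\in\Z[z]$ of degree at most $\kappa$ and $x\in\Q$, put
$$[A,x]=2\pi i\int_{i\infty}^xg(z)A(z)\,dz,\qquad[A,x]^\pm=\frac{[A,x]\pm[A(-z),-x]}{2\Omega^\pm}.$$
The periods $\Omega^\pm\in\C^\times$ are chosen so that all the $[A,x]^\pm$ lie in a number field \cite{Manin,Shimura}.

By \cite[ch.~I, \S\S10--14]{MTT}, there is a bounded measure $\mu$ on $\zp^\times$, with values in a finite extension of $\qp$, with the following property. If $\chi'$ is primitive of conductor $Q=p^\nu>1$, then
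\begin{equation}\label{mtt}
\int\chi'(x)x^\kappa\,d\mu=\alpha^{-\nu}\sum_{x=1}^{Q}\chi'(x)\bigl[(Qz+x)^\kappa,-x/Q\bigr]^\pm,
\end{equation}
where the sign is that of $(-1)^\kappa\chi'(-1)$. The $p$-adic $L$-function is
$$L_p(g,\chi,s)=\int\chi(x)u^{(s-1)\ell(x)}\,d\mu.$$
Put $\eta=\chi\omega^{-\kappa}$ and $f(z)=\int\eta(x)x^\kappa z^{\ell(x)}\,d\mu$. Then $f\in\BB$ and
\begin{equation}\label{fmod}
f(u^{s-1-\kappa})=L_p(g,\chi,s).
\end{equation}

\begin{prop}\label{modarith}
This function $f$ is of arithmetic type.
\end{prop}

\begin{proof}
For large $m$ and $\zeta\in\Omega_m$, the value $f(\zeta)$ is given by \eqref{mtt} with $\chi'=\eta\psi_\zeta$ and $Q=qp^m$.

We check (H) by Manin's continued fraction argument. The path from $i\infty$ to $-x/Q$ is a sum of $O(\log Q)$ translates of the path from $0$ to $i\infty$, by elements of ${\rm SL}_2(\Z)$ with entries bounded by $Q$. These elements transform $(Qz+x)^\kappa$ into polynomials with integer coefficients $O(Q^{2\kappa})$. The modular symbols of either sign are invariant under $\Gamma_1(N)$, which has finite index. Hence each symbol in \eqref{mtt} is a linear combination of a fixed finite set of algebraic numbers, with integer coefficients $O(Q^{2\kappa+1})$. As $\alpha$ is a fixed nonzero algebraic number, (H) follows.

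We turn to (A). Put $g_1(y)=\sum_k\overline{\chi'}(k)a_ke^{-2\pi ky}$ and $g_2(y)=\sum_k\chi'(k)\overline{a_k}e^{-2\pi ky}$. Expanding \eqref{mtt} gives
$$f(\zeta)=\gamma\,\tau(\zeta)\int_0^\infty g_1(y)y^\kappa\,dy,\qquad\gamma=\frac{2\pi(iQ)^\kappa\eta(-1)}{\alpha^\nu\,\Omega^\pm}.$$
The functional equation of twists \cite[th.~7.5]{Iwaniec} reads
$$g_1(y)=\epsilon\,\zeta^{-\ell(N)}\,\frac{\overline{\tau(\zeta)}^{\,2}}Q\,(\sqrt NQy)^{-\kappa-2}\,g_2\Bigl(\frac1{NQ^2y}\Bigr),$$
where $\epsilon$ has modulus $1$ and does not depend on $\zeta\in\Omega_m$. Split the integral at $y=1/(QY)$, and apply this equation below that point. We obtain the expansion in (A), with $\beta_1=0$, $\beta_2=-\ell(N)$ and
$$a(k)=\frac{\overline\eta(k)a_k}{(2\pi k)^{\kappa+1}}\int_{2\pi k/(QY)}^\infty e^{-y}y^\kappa\,dy,\qquad a'(k)=\frac{\epsilon\,\eta(k)\overline{a_k}}{2\pi k\,(\sqrt NQ)^\kappa}\,e^{-2\pi kY/(NQ)}.$$
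The upper bounds in (A) follow from Deligne's inequality $|a_k|\leq\sigma_0(k)k^{(\kappa+1)/2}$. For $a'(k)$, one also uses that $(k/(NQ^2))^{\kappa/2}e^{-kY/(NQ)}$ is bounded.

Let $l_i$ be the $i$-th prime not dividing $pN$. The Hecke relation gives $|a_{l_i}^2-a_{l_i^2}|=l_i^{\kappa+1}$. So we can choose $k_i\in\{l_i,l_i^2\}$ with $|a_{k_i}|\geq1/2$. Then $|a(k_i)|\gg k_i^{-\kappa-1}$ whenever $k_i\leq Q$, which gives the lower bound in (A).
\end{proof}

\subsection{Proof of theorems~\ref{main} and~\ref{entire}}

Let $f$ be the function of \S\ref{dirichlet} or \S\ref{modular}, and let $\phi(s)$ be the left hand side of \eqref{fKL} or \eqref{fmod}. Thus $\phi(s)=f(z(s))$, where $z(s)=z(0)e^{cs}$ and $c=\pm\log u$. For $j\geq0$ and $a\in\DD$ we have
$$\phi^{(j)}(s+a)=(\theta_{j,a}(D)f)(z(s)),\qquad\theta_{j,a}(X)=(cX)^je^{acX}.$$
The series $\theta_{j,a}$ are linearly independent. Their radius of convergence is $>1$, because $|ac|<p^{-1/(p-1)}$. Moreover, an element of $\BB$ which vanishes on the disc $z(\DD)$ is zero.

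By theorem~\ref{criterion} and propositions~\ref{KLarith} and~\ref{modarith}, no nonzero entire function vanishes identically on a tuple of distinct functions $\phi^{(j)}(s+a)$. Since $\phi=L_p$ outside the case of a character of the second kind, this proves theorem~\ref{entire} and the assertion in its footnote.

Now let $a_1,\dots,a_h\in\DD$ be distinct, and let $\mathcal L$ be the differential field generated over $\KK$ by the $\phi(s+a_i)$. By what we have just shown, $\mathcal L$ has differential transcendence degree at least $h$ over $\cp$. That of $\KK$ is $0$, and this degree is additive in towers \cite[ch.~II, \S9]{Kolchin}. Hence $\mathcal L$ has differential transcendence degree $h$ over $\KK$.

Each quotient $\phi(s+a_i)/L_p(s+a_i)$ lies in $\KK^\times$. So the $h$ functions $L_p(s+a_i)$ also generate $\mathcal L$ as a differential field over $\KK$, and they must be differentially independent over $\KK$. This is theorem~\ref{main}. \qed

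\begin{thebibliography}{99}

\bibitem{Angles} B.~Angl\`es, \emph{On the $p$-adic Leopoldt transform of a power series}, Acta Arith. 134 (2008).

\bibitem{AR} B.~Angl\`es and G.~Ranieri, \emph{On the linear independence of $p$-adic $L$-functions modulo $p$}, Ann. Inst. Fourier 60 (2010).

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).

\bibitem{HB} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002).

\bibitem{Hilbert} D.~Hilbert, \emph{Mathematische Probleme}, Nachr. Ges. Wiss. G\"ottingen (1900).

\bibitem{Iwaniec} H.~Iwaniec, \emph{Topics in classical automorphic forms}, Graduate Studies in Mathematics 17, Amer. Math. Soc., 1997.

\bibitem{Kolchin} E.~R.~Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem{Laurent} M.~Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. 66 (1994).

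\bibitem{LR} W.~Luo and D.~Ramakrishnan, \emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. 130 (1997).

\bibitem{Manin} Yu.~I.~Manin, \emph{Periods of parabolic forms and $p$-adic Hecke series}, Mat. Sb. 92 (1973).

\bibitem{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986).

\bibitem{Ostrowski} A.~Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. 8 (1920).

\bibitem{Rohrlich} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).

\bibitem{Shimura} G.~Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977).

\bibitem{Sinnott} W.~Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. 75 (1984).

\bibitem{Sun} H.-S.~Sun, \emph{Borel's conjecture and the transcendence of the Iwasawa power series}, Proc. Amer. Math. Soc. 138 (2010).

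\bibitem{Voronin} S.~M.~Voronin, \emph{On the differential independence of $\zeta$-functions}, Dokl. Akad. Nauk SSSR 209 (1973).

\bibitem{Washington} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, second edition, Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
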